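\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lamImp}{\lambda_{\mathit{imp}}}
\newcommand{\lamFree}{\lambda_{\mathit{free}}}
\newcommand{\Loc}{\mathbf{L}}
\newcommand{\Get}[2]{\mathit{get}_{#1}(#2)}
\newcommand{\Put}[3]{\mathit{set}_{#1}(#2,#3)}
\newcommand{\Free}[2]{\mathit{free}_{#1}(#2)}
\newcommand{\Read}[2]{\mathit{read}_{#1}(#2)}
\newcommand{\Load}[2]{\mathit{load}_{#1}(#2)}
\newcommand{\dom}[1]{\mathit{dom}(#1)}
\newcommand{\Arr}[1]{\mathit{Arr}(#1)}
\newcommand{\tup}[1]{\langle #1\rangle}
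\newcommand{\der}{\vdash}
\newcommand{\red}{\rightarrow^{*}}
\newcommand{\obs}{\sqsubseteq}
\newcommand{\apart}[1]{\mathrel{\#_{#1}}}
\newcommand{\oD}{\omega_D}
\newcommand{\oS}{\omega_S}
\newcommand{\oC}{\omega_C}
\newcommand{\oSD}{\omega_{\mathbb{S}D}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}}

\title{Fully Abstract Intersection Types for a\\ Computational lambda-Calculus with Global Store}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De'Liguoro and Treglia used intersection types to characterize the convergent terms of an untyped lambda-calculus with higher-order global store. We strengthen this adequacy theorem to full abstraction. We keep their calculus, types and typing rules, and extend subtyping to express that an initialized location stays initialized. Inclusion of typings then coincides with the observational preorder on all terms, open or closed, and the new system is the least extension with this property. The original system is not fully abstract, but it becomes so when contexts may erase locations. No parallel operator is needed: one location not used by the compared terms suffices, and without it the theorem fails.
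\end{abstract}

\section{Introduction}

Since \cite{BCD83}, intersection types have served as a finitary description of denotational semantics, in which the meaning of a term is the set of its types. Such a semantics is \emph{adequate} if types determine which programs converge. It is \emph{fully abstract} if they determine exactly when a term can be replaced by another in every program. For sequential languages the second property usually fails, because types describe parallel functions that no context can define \cite{Plotkin77,EHR92}. The classical remedy is to add parallel operators to the language \cite{AO93,Boudol94}.

De'Liguoro and Treglia \cite{dLT25} introduced an intersection type system for $\lamImp$, a computational $\lambda$-calculus with operations to read and write denumerably many locations. Their main theorem is adequacy: for closed $M$,
\[ M\Downarrow \iff {}\der M:\oS\to\oD\times\oS . \]
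Later systems measure the cost of evaluation \cite{AKR23}, or characterize the behaviour of programs with general algebraic effects \cite{GTV24} and with handlers \cite{CDS26}. These results concern the evaluation of a single program. Contextual equivalence in the presence of state has been characterized by other means, namely games, traces and bisimulations \cite{AHM98,Laird07,SL07,BLP19}. To our knowledge, no intersection type system for higher-order store has been proved fully abstract.

We prove that for $\lamImp$, with no addition to its syntax, the observational preorder $\obs$ satisfies
\[ M\obs N \iff \forall\,\Gamma,\tau.\ \ \Gamma\der M:\tau\ \Rightarrow\ \Gamma\der N:\tau \]
as soon as three axioms and one rule are added to the subtyping of \cite{dLT25}. Three further results delimit this theorem.
\begin{itemize}
\item The unmodified system of \cite{dLT25} is not fully abstract for $\lamImp$. It is fully abstract for the extension $\lamFree$, in which a location can be made undefined again.
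\item The additions are forced: our system is the closure of the original one under $\obs$.
\item Separating contexts need just one location not occurring in $M$ and $N$. For every finite set of locations, both theorems fail on terms that use them all.
\end{itemize}

Parallel operators are unnecessary because a type derivation is finite. A context does not have to implement a parallel function. It only has to imitate one during finitely many calls, and a spare location lets it remember which call comes next. The actual obstacle is of another kind: the original types allow a function to erase a location, which no term of $\lamImp$ can do.

\paragraph{Contents}
Section \ref{sec:calculus} recalls the calculus and Section \ref{sec:types} defines the type system. Subject expansion is proved in Section \ref{sec:expansion}. In Section \ref{sec:interpretation} we interpret types over open terms, obtaining a description of typability in terms of reduction. Section \ref{sec:main} turns this description into separating contexts and proves the main theorem, whose optimality is the subject of Section \ref{sec:optimal}. Related work is discussed in Section \ref{sec:related}.

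\medskip
For background on intersection types we refer to \cite[Part III]{BDS13}. The proofs do not rely on the theorems of \cite{dLT25}.

\section{The calculus and its operational semantics}\label{sec:calculus}

Let $\Loc$ be a set of locations. Unless otherwise stated it is denumerable, as in \cite{dLT25}; nothing before Section \ref{sec:main} depends on this.

\begin{definition}[Terms]
Values, computations and evaluation contexts of $\lamImp$ are given by
\[\begin{array}{rcl}
V,W &::=& x\mid \lambda x.M\\
M,N,P &::=& [V]\mid M\star V\mid \Get{\ell}{\lambda x.M}\mid \Put{\ell}{V}{M}\qquad(\ell\in\Loc)\\
E,F &::=& \square\mid E\star V
\end{array}\]
The calculus $\lamFree$ has in addition the computations $\Free{\ell}{M}$.
\end{definition}

We let $Q$ range over terms of both sorts and $\theta$ over substitutions of values for variables. Filling a hole is written $E\{M\}$. We abbreviate
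\[ VW\equiv[W]\star V,\qquad M;N\equiv M\star\lambda\_.N,\qquad I\equiv\lambda x.[x],\qquad \bot\equiv\lambda\_.(\lambda x.xx)(\lambda x.xx). \]
For finite $w\subseteq\Loc$, the term $\Read{w}{M}$ is $M$ preceded by $\Get{\ell}{\lambda\_.\,\cdot\,}$ for each $\ell\in w$. Similarly, $\Put{w}{V}{M}$ writes $V$ to each $\ell\in w$ and continues as $M$.

A \emph{store} $s$ is a finite partial map from locations to values; these maps are the store terms of \cite{dLT25} up to provable equality. A \emph{configuration} $c$ is a pair $(M,s)$ and a \emph{result} is a pair $(V,s)$. Both may contain free variables. Reduction is defined by
\[\begin{array}{rcll}
(E\{(\lambda x.M)V\},s)&\to&(E\{M[V/x]\},s)\\
(E\{\Get{\ell}{\lambda x.M}\},s)&\to&(E\{M[s(\ell)/x]\},s)&\text{if }\ell\in\dom{s}\\
(E\{\Put{\ell}{V}{M}\},s)&\to&(E\{M\},s[\ell\mapsto V])\\
(E\{\Free{\ell}{M}\},s)&\to&(E\{M\},s\setminus\ell)
\end{array}\]
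It is deterministic. An irreducible configuration is a \emph{return} $([V],s)$, a \emph{call} $(E\{xV\},s)$, or is \emph{blocked} on reading an undefined location.

We develop the two calculi together: unless one of them is named, every definition and statement applies to each. Their difference is captured by the following notion.

\begin{definition}[Worlds]
In $\lamImp$, a \emph{world} is any finite subset of $\Loc$, and $|s|=\dom{s}$. In $\lamFree$, the only world is $\emptyset$, and $|s|=\emptyset$.
\end{definition}

Thus $|s|$ is the set of locations that are certain to remain defined.

\begin{lemma}\label{lem:red}
Let $(M,s)\to(N,t)$.
\begin{enumerate}
\item $(M\theta,s\theta)\to(N\theta,t\theta)$ and $(E\{M\},s)\to(E\{N\},t)$.
\item If $s\subseteq s'$, then $(M,s')\to(N,t')$ for some $t'\supseteq t$.
\item $|s|\subseteq|t|$.
\item Suppose that all locations occurring in $M$ and in the values $s(\ell)$, $\ell\in L$, belong to $L$. Then the same holds of $(N,t)$, and the step neither depends on nor changes the store outside $L$.
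\end{enumerate}
\end{lemma}
\begin{proof} By inspection of the rules. \end{proof}

A closed configuration \emph{converges}, written $c\Downarrow$, if it reduces to a return. We write $M\Downarrow$ for $(M,\emptyset)\Downarrow$. By Lemma \ref{lem:red}(2) this is the same as convergence from every closed store, which is the definition in \cite{dLT25}.

\begin{definition}[Observational preorder]
For terms of the same sort, $Q\obs Q'$ if $C\{Q\}\Downarrow$ implies $C\{Q'\}\Downarrow$ for every context $C$ of the calculus such that $C\{Q\}$ and $C\{Q'\}$ are closed computations.
\end{definition}

\section{Intersection type assignment system}\label{sec:types}

\myparagraph{Types and subtyping}
The types of values, stores, results and computations are those of \cite{dLT25}:
\[\begin{array}{rcl@{\qquad\qquad}rcl}
\delta&::=&\delta\to\tau\mid\delta\wedge\delta\mid\oD & \sigma&::=&\tup{\ell:\delta}\mid\sigma\wedge\sigma\mid\oS\\
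\kappa&::=&\delta\times\sigma\mid\kappa\wedge\kappa\mid\oC & \tau&::=&\sigma\to\kappa\mid\tau\wedge\tau\mid\oSD
\end{array}\]
The arrow associates to the right and has the lowest precedence. The subtyping of \cite{dLT25}, which we denote by $\le_0$, is the least family of preorders in which $\wedge$ is a meet, each $\omega$ is a top, arrows are antitone on the left and monotone on the right, $\times$ and $\tup{\ell:\cdot}$ are monotone, and
\[\begin{array}{c@{\qquad}c}
\oD\le\oD\to\oSD & (\delta\to\tau)\wedge(\delta\to\tau')\le\delta\to\tau\wedge\tau'\\
\oSD\le\oS\to\oC & (\sigma\to\kappa)\wedge(\sigma\to\kappa')\le\sigma\to\kappa\wedge\kappa'\\
\tup{\ell:\delta}\wedge\tup{\ell:\delta'}\le\tup{\ell:\delta\wedge\delta'} &
(\delta\times\sigma)\wedge(\delta'\times\sigma')\le(\delta\wedge\delta')\times(\sigma\wedge\sigma')
\end{array}\]

Let $\dom{\sigma}$ be the set of $\ell$ such that some $\tup{\ell:\delta}$ is a conjunct of $\sigma$. Let $\sigma(\ell)$ be the intersection of all such $\delta$, which is $\oD$ if there are none. A type $\kappa$ is \emph{proper} if one of its conjuncts is a product. We identify a proper type with the equivalent product obtained by intersecting componentwise. Define
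\[\begin{array}{rcl}
\Arr{\tau}&=&\{\sigma\to\kappa\mid \sigma\to\kappa\text{ is a conjunct of $\tau$ and $\kappa$ is proper}\},\\
\Arr{\delta}&=&\{\delta'\to\sigma\to\kappa\mid \delta'\to\tau\text{ is a conjunct of $\delta$ and }(\sigma\to\kappa)\in\Arr{\tau}\}.
\end{array}\]
Under $\le_0$ the types $\tau$, $\delta$ and $\sigma$ are equivalent to $\bigwedge\Arr{\tau}$, $\bigwedge\Arr{\delta}$ and $\bigwedge_{\ell\in\dom{\sigma}}\tup{\ell:\sigma(\ell)}$, respectively. For a world $w$ put
\[ \tup{w}=\bigwedge_{\ell\in w}\tup{\ell:\oD},\qquad
\delta^{w}=\bigwedge\{\delta'\to\sigma\wedge\tup{w}\to\kappa\mid(\delta'\to\sigma\to\kappa)\in\Arr{\delta}\}. \]
The type $\tup w$ says that the locations in $w$ are defined. A value of type $\delta^w$ behaves as $\delta$ prescribes, provided that it is called when they are.

\begin{definition}[Persistent subtyping]\label{def:sub}
The preorders $\le$ are generated by the clauses for $\le_0$ together with the following, where $w$ ranges over worlds:
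\[\begin{array}{ll}
\text{(P1)}& \sigma\to\delta\times\sigma'\ \le\ \sigma\wedge\tup w\to\delta\times(\sigma'\wedge\tup w)\\[1mm]
\text{(P2)}& \tup{\ell:\delta^w}\wedge\tup w\ \le\ \tup{\ell:\delta}\\[1mm]
\text{(P3)}& \delta^w\times\tup w\ \le\ \delta\times\tup w\\[1mm]
\text{(P4)}& \text{if }\ \delta\times\sigma\le\delta'\times\sigma'\ \text{ then }\ \delta'\to\sigma'\to\kappa\ \le\ \delta\to\sigma\to\kappa
\end{array}\]
\end{definition}

By (P1), a computation cannot make a location undefined. By (P2) and (P3), the proviso in $\delta^w$ is discharged for good when the value is stored or returned in a store where $w$ is defined. Rule (P4) allows the same for arguments. An immediate induction shows that if $\kappa\le\kappa'$ and $\kappa'$ is proper, then so is $\kappa$.

\begin{definition}[Type assignment]
Judgments $\Gamma\der V:\delta$ and $\Gamma\der M:\tau$ are derived by the rules in Figure \ref{fig:rules}. Here $\Gamma$ assigns value types to finitely many variables, and we put $\Gamma(x)=\oD$ for the others. We write $\Gamma\der s:\sigma$ if $\dom\sigma\subseteq\dom s$ and $\Gamma\der s(\ell):\sigma(\ell)$ for all $\ell\in\dom\sigma$. We write $\Gamma\der(M,s):\kappa$ if $\Gamma\der M:\sigma\to\kappa$ and $\Gamma\der s:\sigma$ for some $\sigma$.
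\end{definition}

\begin{figure}[t]
\begin{gather*}
\frac{}{\Gamma\der Q:\omega}\,(\omega)\qquad
\frac{\Gamma\der Q:\varphi\quad\Gamma\der Q:\psi}{\Gamma\der Q:\varphi\wedge\psi}\,(\wedge)\qquad
\frac{\Gamma\der Q:\varphi\quad\varphi\le\psi}{\Gamma\der Q:\psi}\,(\le)\\[2mm]
\frac{}{\Gamma,x:\delta\der x:\delta}\,(\mathit{var})\qquad
\frac{\Gamma,x:\delta\der M:\tau}{\Gamma\der\lambda x.M:\delta\to\tau}\,(\lambda)\qquad
\frac{\Gamma\der V:\delta}{\Gamma\der[V]:\sigma\to\delta\times\sigma}\,(\mathit{unit})\\[2mm]
\frac{\Gamma\der M:\sigma\to\delta'\times\sigma'\quad\Gamma\der V:\delta'\to\sigma'\to\delta''\times\sigma''}{\Gamma\der M\star V:\sigma\to\delta''\times\sigma''}\,(\star)\\[2mm]
\frac{\Gamma,x:\delta\der M:\sigma\to\kappa}{\Gamma\der\Get{\ell}{\lambda x.M}:\tup{\ell:\delta}\wedge\sigma\to\kappa}\,(\mathit{get})\qquad
\frac{\Gamma\der M:\sigma\to\kappa\quad\ell\notin\dom\sigma}{\Gamma\der\Free{\ell}{M}:\sigma\to\kappa}\,(\mathit{free})\\[2mm]
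\frac{\Gamma\der V:\delta\quad\Gamma\der M:\tup{\ell:\delta}\wedge\sigma\to\kappa\quad\ell\notin\dom\sigma}{\Gamma\der\Put{\ell}{V}{M}:\sigma\to\kappa}\,(\mathit{set})
\end{gather*}
\caption{Typing rules. All of them except $(\mathit{free})$ are from \cite{dLT25}.}\label{fig:rules}
\end{figure}

Assumptions on variables that are not free in the subject can be added or removed, and we do so tacitly.

\begin{remark}\label{rem:original}
In $\lamFree$ the preorders $\le$ and $\le_0$ coincide. Indeed, (P1)--(P3) hold in $\le_0$ when $w=\emptyset$. Also, $\le_0$ is closed under (P4): by induction on derivations, $\kappa\le_0\kappa'$ with $\kappa'$ proper implies the inequalities between the components. So on terms of $\lamImp$ the system for $\lamFree$ is exactly that of \cite{dLT25}.
\end{remark}

\begin{example}\label{ex:AB}
Let $w=\{\ell\}$ and
\[ o=\oS\to\oD\times\oS,\qquad\iota=\oD\to o,\qquad G\equiv\lambda y.\Read{w}{[y]}. \]
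Consider $A\equiv\Put{\ell}{I}{[I]}$ and $B\equiv\Put{\ell}{I}{[G]}$. Both systems derive $\der I:\iota$, hence $\der A:\oS\to\iota\times\oS$. In $\lamImp$ we have $\der G:\iota^w$, so $\der[G]:\tup w\to\iota\times\oS$ by (P3), and $B$ has the same type by $(\mathit{set})$. This would be unsound in $\lamFree$, where the context $\square\star\lambda f.\Free{\ell}{fI}$ converges on $A$ and blocks on $B$.
\end{example}

\section{Subject expansion}\label{sec:expansion}

We need only a small part of the usual generation lemma.

\begin{lemma}[Generation]\label{lem:gen}
Let $\kappa$ be proper.
\begin{enumerate}
\item $\Gamma\der x:\delta$ iff $\Gamma(x)\le\delta$.
\item If $\Gamma\der[x]:\sigma\to\kappa$, then $\Gamma(x)\times\sigma\le\kappa$.
\item $\Gamma\der M\star V:\sigma\to\kappa$ iff $\Gamma\der M:\sigma\to\delta\times\sigma'$ and $\Gamma\der V:\delta\to\sigma'\to\kappa$ for some $\delta,\sigma'$.
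\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) and the if direction of (3) are immediate. Let $R$ be a set of arrows $\sigma\to\kappa$ with proper targets, closed under:
\begin{itemize}
\item[(a)] replacing $\sigma$ by a smaller type and $\kappa$ by a larger proper type;
\item[(b)] passing from $\sigma\to\kappa$ and $\sigma\to\kappa'$ to $\sigma\to\kappa\wedge\kappa'$;
\item[(c)] passing from the left to the right side of (P1).
\end{itemize}
The set $\{\tau\mid\Arr\tau\subseteq R\}$ contains $\oSD$ and is closed under $\wedge$. It is upward closed by induction on the derivation of $\tau\le\tau'$: conditions (a)--(c) deal with the arrow rule, distributivity and (P1), since a type below a proper one is proper.

Take for $R$ the set of arrows satisfying the conclusion of (2), respectively the right-hand side of (3). It contains every type obtained by $(\mathit{unit})$, respectively by $(\star)$, so it suffices to check (a)--(c). In (2) they follow from monotonicity and distributivity of products. In (3), condition (a) follows by subsumption, (b) by intersecting the two intermediate types $\delta\times\sigma'$, and (c) by applying (P1) to the types of both $M$ and $V$.
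\end{proof}

\begin{theorem}[Subject expansion]\label{thm:exp}
If $c\to c'$ and $\Gamma\der c':\kappa$, then $\Gamma\der c:\kappa$.
\end{theorem}
\begin{proof}
First, if $\Gamma\der M[V/x]:\tau$ with $x$ fresh for $\Gamma$ and $V$, then $\Gamma\der V:\delta$ and $\Gamma,x:\delta\der M:\tau$ for some $\delta$. To see this, take the intersection of the types given to the substituted copies of $V$, and replace their derivations by $(\mathit{var})$ and $(\le)$.

We may assume that $\kappa$ is proper. We argue by induction on the evaluation context of the redex; the inductive step is Lemma \ref{lem:gen}(3). When the context is empty, let $\sigma$ be the store type witnessing $\Gamma\der c':\kappa$.

For a $\beta$-step, take $\delta$ as above and use $(\mathit{unit})$, $(\lambda)$ and $(\star)$. For a $\mathit{get}_\ell$-step, take $\delta$ as above for the value read. The store has type $\tup{\ell:\delta}\wedge\sigma$, and $(\mathit{get})$ applies. For $(\Put{\ell}{V}{M},s)\to(M,s[\ell\mapsto V])$, let $\sigma_0$ be $\sigma$ without its conjuncts for $\ell$. Then $\Gamma\der s:\sigma_0$, $\Gamma\der V:\sigma(\ell)$ and $\tup{\ell:\sigma(\ell)}\wedge\sigma_0\le\sigma$, so $(\mathit{set})$ applies. For a $\mathit{free}_\ell$-step we have $\ell\notin\dom\sigma$, the initial store has type $\sigma$, and $(\mathit{free})$ applies.
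\end{proof}

Typings of terms can be expressed as typings of configurations whose stores consist of variables.

\begin{definition}[Generic instance]
A \emph{generic instance} of $\delta\times\sigma$ \emph{over} the world $w$ is a triple $(\Delta,z,g)$ where
\[ g=\{\ell\mapsto z_\ell\mid\ell\in w\cup\dom\sigma\},\qquad \Delta=\{z:\delta\}\cup\{z_\ell:\sigma(\ell)\mid \ell\in\dom g\}, \]
and $z$ and the $z_\ell$ are distinct fresh variables.
\end{definition}

All the relations we define are invariant under permutations of variables, so the choice of the fresh variables never matters.

\begin{lemma}\label{lem:generic}
Let $(\Delta,z,g)$ be a generic instance of $\delta\times\sigma$ over $w$, let $\sigma^+=\sigma\wedge\tup w$, and let $\kappa$ be proper. Below, $z$ may be free in $M$; otherwise the variables of $\Delta$ are fresh.
\begin{enumerate}
\item $\Gamma,\Delta\der(M,g):\kappa$ iff $\Gamma,z:\delta\der M:\sigma^+\to\kappa$.
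\item $\Gamma,\Delta\der(Vz,g):\kappa$ iff $\Gamma\der V:\delta\to\sigma^+\to\kappa$.
\item If $\Gamma,\Delta\der(E\{[z]\},g):\kappa$ and $\Gamma\der P:\sigma_0\to\delta\times\sigma^+$, then $\Gamma\der E\{P\}:\sigma_0\to\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The store $g$ has type $\sigma^+$, and by Lemma \ref{lem:gen}(1) all its types are above $\sigma^+$.

(2) The if direction follows from (1), $(\mathit{unit})$ and $(\star)$. Conversely, (1) and Lemma \ref{lem:gen} give $\Gamma\der V:\delta_1\to\sigma_1\to\kappa$ with $\delta\times\sigma^+\le\delta_1\times\sigma_1$. We conclude by (P4).

(3) By (1), $\Gamma,z:\delta\der E\{[z]\}:\sigma^+\to\kappa$. We derive the thesis from this by induction on $E$. If $E=\square$, then $\delta\times\sigma^+\le\kappa$ by Lemma \ref{lem:gen}(2). If $E=E'\star W$, use Lemma \ref{lem:gen}(3) and the induction hypothesis.
\end{proof}

\section{Type interpretation}\label{sec:interpretation}

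We show that a typing amounts to a finite number of experiments, each of which runs an open configuration until it returns or calls a variable.

\myparagraph{Typing by reduction}
Write $\Gamma(x)\rhd\delta\to\sigma\to\kappa$ if there is a finite non-empty family of arrows $\delta_i\to\sigma_i\to\kappa_i$ in $\Arr{\Gamma(x)}$ such that $\delta=\bigwedge\delta_i$, $\sigma=\bigwedge\sigma_i$ and $\kappa=\bigwedge\kappa_i$. This implies $\Gamma(x)\le\delta\to\sigma\to\kappa$.

\begin{definition}\label{def:force}
For proper $\kappa$, the relation $\Gamma\Vdash c:\kappa$ is inductively defined by
\begin{gather*}
\frac{c\red([V],s)\qquad\Gamma\Vdash(V,s):\kappa}{\Gamma\Vdash c:\kappa}\,(\mathit{ret})\\[2mm]
\frac{\begin{array}{c}c\red(E\{xV\},s)\qquad\Gamma(x)\rhd\delta\to\sigma\to\kappa'\\
\Gamma\Vdash(V,s):\delta\times\sigma\qquad\Gamma,\Delta\Vdash(E\{[z]\},g):\kappa\end{array}}{\Gamma\Vdash c:\kappa}\,(\mathit{call})
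\end{gather*}
where $(\Delta,z,g)$ is a generic instance of $\kappa'$ over $|s|$. The premises about results are abbreviations:
\begin{itemize}
\item $\Gamma\Vdash(V,s):\delta\times\sigma$ means that $\dom\sigma\subseteq\dom s$, that $\Gamma\Vdash_{|s|}V:\delta$, and that $\Gamma\Vdash_{|s|}s(\ell):\sigma(\ell)$ for all $\ell\in\dom\sigma$;
\item $\Gamma\Vdash_wV:\delta$ means that for each $(\delta_1\to\sigma_1\to\kappa_1)\in\Arr\delta$ we have $\Gamma,\Delta_1\Vdash(Vz_1,g_1):\kappa_1$, where $(\Delta_1,z_1,g_1)$ is a generic instance of $\delta_1\times\sigma_1$ over $w$.
\end{itemize}
\end{definition}

Derivations are finite, and subtyping does not occur in them.

\begin{lemma}\label{lem:complete}
If $\Gamma\Vdash c:\kappa$, then $\Gamma\der c:\kappa$.
\end{lemma}
\begin{proof}
By induction on the derivation. By Theorem \ref{thm:exp} it suffices to type the return or call to which $c$ reduces. Both rules have a premise $\Gamma\Vdash(V,s):\delta\times\sigma$. Let $w=|s|$. By induction and Lemma \ref{lem:generic}(2), we have $\Gamma\der V:\delta^w$ and $\Gamma\der s:\sigma_0$, where
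\[ \sigma_0=\tup w\wedge\bigwedge_{\ell\in\dom\sigma}\tup{\ell:\sigma(\ell)^w}. \]
By (P2) and (P3), $\delta^w\times\sigma_0\le\delta\times(\sigma\wedge\tup w)$. Hence $\Gamma\der[V]:\sigma_0\to\delta\times(\sigma\wedge\tup w)$, which settles $(\mathit{ret})$.

For $(\mathit{call})$, let $\kappa'=\delta'\times\sigma'$. By (P1), $\Gamma\der x:\delta\to\sigma\wedge\tup w\to\delta'\times(\sigma'\wedge\tup w)$. Therefore $\Gamma\der xV:\sigma_0\to\delta'\times(\sigma'\wedge\tup w)$. The induction hypothesis for the last premise and Lemma \ref{lem:generic}(3) give $\Gamma\der E\{xV\}:\sigma_0\to\kappa$.
\end{proof}

\myparagraph{A Kripke interpretation}
For the converse we adapt the computability proof of approximation theorems (see \cite{Bakel95}). Write $\Gamma\preceq\Gamma'$ if $\Arr{\Gamma(x)}\subseteq\Arr{\Gamma'(x)}$ for all $x$.

\begin{definition}\label{def:models}
We define $\models$ by recursion on types. For values, stores, results and computations, $\omega$ always holds, $\wedge$ is conjunction, and:
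\begin{enumerate}
\item $\Gamma\models_wV:\delta\to\tau$ if, for all $\Gamma'\succeq\Gamma$, worlds $w'\supseteq w$ and values $W$, $\Gamma'\models_{w'}W:\delta$ implies $\Gamma'\models_{w'}VW:\tau$;
\item $\Gamma\models s:\tup{\ell:\delta}$ if $\ell\in\dom s$ and $\Gamma\models_{|s|}s(\ell):\delta$;
\item $\Gamma\models(V,s):\delta\times\sigma$ if $\Gamma\models_{|s|}V:\delta$ and $\Gamma\models s:\sigma$;
\item $\Gamma\models_wM:\sigma\to\kappa$ if, for all $\Gamma'\succeq\Gamma$ and all $s$ with $w\subseteq|s|$, $\Gamma'\models s:\sigma$ implies $\Gamma'\models(M,s):\kappa$.
\end{enumerate}
For configurations, $\Gamma\models c:\kappa$ always holds if $\kappa$ is not proper. For each proper $\kappa$ it is inductively defined by $(\mathit{ret})$ and $(\mathit{call})$ with $\models$ in place of $\Vdash$, except that the premise $\Gamma\Vdash(V,s):\delta\times\sigma$ of $(\mathit{call})$ is left as it is.
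\end{definition}

Clearly $\Gamma\models c:\kappa$ is invariant under reduction and expansion of $c$. Also, a value satisfies $\delta$ iff it satisfies every member of $\Arr\delta$.

\begin{lemma}[Monotonicity]\label{lem:mono}
All judgments $\Vdash$ and $\models$ are preserved when $\Gamma$ is enlarged along $\preceq$, when the world is enlarged, and when the store is extended. The heights of derivations by $(\mathit{ret})$ and $(\mathit{call})$ do not increase.
\end{lemma}
\begin{proof}
For $\Vdash$ use induction on the height. By Lemma \ref{lem:red}(2), a larger store leads to the same return or call with a larger store. Moreover, a generic instance over a larger world extends the given one, so the induction hypothesis applies to each premise.

For $\models$ the claim holds by definition for values and computations, hence for stores and results. For configurations it follows by the same induction as for $\Vdash$.
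\end{proof}

Taking $w'=|s|$ in one direction and using monotonicity in the other, we see that $\Gamma\models_wV:\delta\to\sigma\to\kappa$ holds iff, for all $\Gamma'\succeq\Gamma$ and all $(W,s)$ with $w\subseteq|s|$,
\begin{equation}\label{eq:uncurry}
\Gamma'\models(W,s):\delta\times\sigma\ \Rightarrow\ \Gamma'\models(VW,s):\kappa .
\end{equation}

\begin{lemma}\label{lem:seq}
Let $\kappa_1,\kappa_2$ be proper.
\begin{enumerate}
\item If $\Gamma\models c:\kappa_1$ and $\Gamma\models c:\kappa_2$, then $\Gamma\models c:\kappa_1\wedge\kappa_2$.
\item Let $\Gamma\models(M,s):\kappa_1$. Suppose that $\Gamma'\models(V,t):\kappa_1$ implies $\Gamma'\models(F\{[V]\},t):\kappa_2$ whenever $\Gamma'\succeq\Gamma$ and $|s|\subseteq|t|$. Then $\Gamma\models(F\{M\},s):\kappa_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By induction on the sum of the heights. By determinism, both derivations end with the same rule, and the case $(\mathit{ret})$ is immediate. For $(\mathit{call})$, let the arrows used be $\delta_j\to\sigma_j\to\kappa_j'$ for $j=1,2$. Joining the two families gives $\Gamma(x)\rhd\delta_1\wedge\delta_2\to\sigma_1\wedge\sigma_2\to\kappa_1'\wedge\kappa_2'$. The required premise on $(V,s)$ is the conjunction of the two given ones. A generic instance $(\Delta,z,g)$ of $\kappa_1'\wedge\kappa_2'$ enlarges generic instances of both $\kappa'_j$. So $\Gamma,\Delta\models(E\{[z]\},g):\kappa_j$ for $j=1,2$ by Lemma \ref{lem:mono}, and the induction hypothesis applies.

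(2) By induction on the derivation. The case $(\mathit{ret})$ follows from the hypothesis and Lemma \ref{lem:red}(3). If $(M,s)\red(E\{xV\},t)$, then $(F\{M\},s)\red(F\{E\{xV\}\},t)$. The induction hypothesis applies to the last premise because $|s|\subseteq|t|\subseteq|g|$, and we conclude by $(\mathit{call})$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}\hfill
\begin{enumerate}
\item If $\varphi\le\psi$, then every judgment $\models$ about a value, store, result or computation that holds at $\varphi$ holds at $\psi$.
\item If $\Gamma_0\der Q:\varphi$ and $\Gamma\models_w\theta(x):\Gamma_0(x)$ for all $x$, then $\Gamma\models_wQ\theta:\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By induction on the derivation of $\varphi\le\psi$. Distributivity for $\sigma\to\kappa$ is Lemma \ref{lem:seq}(1). Monotonicity in $\kappa$ is Lemma \ref{lem:seq}(2) with $F=\square$. In both cases non-proper targets are trivial. The other clauses of $\le_0$ are immediate from the definition.

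A store $s$ satisfies $\tup w$, for a world $w$, iff $w\subseteq|s|$. Hence (P1) follows from Lemma \ref{lem:seq}(2), where only stores $t$ with $|s|\subseteq|t|$ matter. By \eqref{eq:uncurry}, the same values satisfy $\delta^w$ and $\delta$ at any world containing $w$, which gives (P2) and (P3). Finally, (P4) follows from \eqref{eq:uncurry} and the induction hypothesis.

(2) By induction on the derivation, for all $\Gamma$, $w$ and $\theta$. The hypothesis on $\theta$ persists when $\Gamma$ and $w$ are enlarged. Rules $(\omega)$, $(\wedge)$ and $(\mathit{var})$ are immediate, and $(\le)$ is part (1). For $(\lambda)$, given $\Gamma'\models_{w'}W:\delta$, use the induction hypothesis with $\theta[x\mapsto W]$ and expand by a $\beta$-step.

In the other cases, let $\Gamma'\succeq\Gamma$, and let $s$ with $w\subseteq|s|$ satisfy under $\Gamma'$ the source of the arrow in the conclusion.
\begin{description}
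\item[Case $(\mathit{unit})$:] by induction $\Gamma'\models_{|s|}V\theta:\delta$, and $(\mathit{ret})$ applies.
\item[Case $(\star)$:] by induction $\Gamma'\models(M\theta,s):\delta'\times\sigma'$. Apply Lemma \ref{lem:seq}(2) with $F=\square\star V\theta$. Its hypothesis is \eqref{eq:uncurry} for $V\theta$, which holds by induction.
\item[Case $(\mathit{get})$:] we have $\Gamma'\models_{|s|}s(\ell):\delta$. Use the induction hypothesis at the world $|s|$ with $\theta[x\mapsto s(\ell)]$, and expand.
\item[Case $(\mathit{set})$:] let $t=s[\ell\mapsto V\theta]$. Since $|s|\subseteq|t|$ and $\ell\notin\dom\sigma$, monotonicity and the induction hypothesis for $V$ give $\Gamma'\models t:\tup{\ell:\delta}\wedge\sigma$. So $\Gamma'\models(M\theta,t):\kappa$, and we expand.
\item[Case $(\mathit{free})$:] all worlds are empty and $\ell\notin\dom\sigma$, so $\Gamma'\models s\setminus\ell:\sigma$. We conclude as for $(\mathit{set})$.\qedhere
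\end{description}
\end{proof}

\begin{lemma}\label{lem:reflect}
For all $\Gamma$, $w$, $\delta$ and proper $\kappa$:
\begin{enumerate}
\item if $\Arr\delta\subseteq\Arr{\Gamma(x)}$, then $\Gamma\models_wx:\delta$;
\item if $\Gamma\models_wV:\delta$, then $\Gamma\Vdash_wV:\delta$;
\item $\Gamma,\Delta\models(z,g):\kappa$ for every generic instance $(\Delta,z,g)$ of $\kappa$;
\item at type $\kappa$, $\models$ implies $\Vdash$ for both results and configurations.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\kappa=\delta\times\sigma$, parts (3) and (4) follow from (1) and (2) for $\delta$ and the $\sigma(\ell)$. For configurations this takes an induction on the derivation, in which $\kappa$ stays fixed.

We prove (1) and (2) by induction on the nesting depth of arrows in $\delta$. Let $\delta_1\to\sigma_1\to\kappa_1$ be in $\Arr\delta$. By induction, (3) and (4) hold for $\delta_1\times\sigma_1$ and for $\kappa_1$.

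For (1) we check \eqref{eq:uncurry}. If $\Gamma'\models(W,s):\delta_1\times\sigma_1$, then the same holds with $\Vdash$ by (4). By (3) and $(\mathit{ret})$, $\Gamma',\Delta\models([z],g):\kappa_1$ for a generic instance of $\kappa_1$ over $|s|$. Hence $\Gamma'\models(xW,s):\kappa_1$ by $(\mathit{call})$.

For (2), take a generic instance $(\Delta,z,g)$ of $\delta_1\times\sigma_1$ over $w$. By (3) and \eqref{eq:uncurry}, $\Gamma,\Delta\models(Vz,g):\kappa_1$, and (4) applies.
\end{proof}

\begin{theorem}[Approximation]\label{thm:approx}
For proper $\kappa$: $\ \Gamma\der c:\kappa\iff\Gamma\Vdash c:\kappa$.
\end{theorem}
\begin{proof}
The if part is Lemma \ref{lem:complete}. Conversely, let $\Gamma\der M:\sigma\to\kappa$ and $\Gamma\der s:\sigma$. By Lemma \ref{lem:reflect}(1), Lemma \ref{lem:sound}(2) applies to the identity substitution at every world. So $\Gamma\models_\emptyset M:\sigma\to\kappa$ and $\Gamma\models s:\sigma$, whence $\Gamma\models(M,s):\kappa$. We conclude by Lemma \ref{lem:reflect}(4).
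\end{proof}

In particular, the theorems of \cite{dLT25} on invariance and convergence survive the new axioms.

\begin{corollary}\label{cor:adequacy}
The types of a configuration are invariant under reduction and expansion. A closed configuration converges iff it has type $\oD\times\oS$. For closed $M$, we have $M\Downarrow$ iff $\der M:\oS\to\oD\times\oS$.
\end{corollary}
\begin{proof}
The relation $\Vdash$ is invariant by determinism. A closed configuration never reduces to a call, and the second premise of $(\mathit{ret})$ is vacuous at $\oD\times\oS$. Finally, every type of the empty store is equivalent to $\oS$.
\end{proof}

\section{The full abstraction theorem}\label{sec:main}

We now prove the main result, Theorem \ref{thm:main}. The substantial part is to build, from a typing of $M$ that $N$ lacks, a context that converges on $M$ but not on $N$. The context follows one branch of the derivation for $M$, up to a point where $N$ behaves differently. There it makes $N$ diverge or block, and it lets $M$ complete all its pending calls.

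\myparagraph{Proxies and handlers}
Fix a finite set $L\subseteq\Loc$ and a location $k\notin L$. Enumerate the variables as $x_1,x_2,\dots$; the index $0$ is reserved for returns. We use the numerals and tests
\[\begin{array}{rcl@{\qquad}rcl}
\underline0&\equiv&\lambda a.[\lambda b.\,aI] & \underline{n+1}&\equiv&\lambda a.[\lambda b.\,b\,\underline n]\\
T_0&\equiv&\lambda m.(mI\star\lambda h.\,h\bot) & T_{n+1}&\equiv&\lambda m.(m\bot\star\lambda h.\,hT_n)
\end{array}\]
The computation $T_i\,\underline j$ never uses the store. It returns $I$ if $i=j$ and diverges otherwise. For $i\ge0$ define the \emph{proxy}
\[ X_i\equiv\lambda y.\Get{k}{\lambda h.(h\,\underline i\star\lambda f.\,fy)}. \]
A \emph{handler} is a closed value $H\equiv\lambda n.[\lambda y.P]$. If $t(k)=H$, then
\begin{equation}\label{eq:proxy}
(E\{X_iV\},t)\red(E\{P[\underline i/n,V/y]\},t).
\end{equation}
Let $\widehat Q$ be obtained from $Q$ by substituting $X_i$ for each free $x_i$.

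A \emph{test store} is a closed store $t$ with $k\in\dom t\subseteq L\cup\{k\}$, whose values mention only locations in $L\cup\{k\}$. The computation $\Load{t}{P}$ writes $t(\ell)$ to each $\ell\in\dom t$ and continues as $P$. In $\lamFree$ it first frees the locations in $L\setminus\dom t$. In both calculi,
\begin{equation}\label{eq:load}
(E\{\Load tP\},r)\red(E\{P\},t)\qquad\text{if }\dom r\subseteq L\cup\{k\}\text{ and }|r|\subseteq\dom t .
\end{equation}
Let $H_\infty\equiv\lambda n.[\lambda y.\Put{L}{X_0}{[X_0]}]$. Let $t_\infty$ be the test store sending $k$ to $H_\infty$ and every $\ell\in L$ to $X_0$. A configuration \emph{succeeds} if it reduces to $([X_0],t_\infty)$.

\begin{lemma}[Completion]\label{lem:exit}
Let the locations of $M$ be in $L$, and let the values of $g$ be variables not free in $M$. If $\Gamma\Vdash(M,g):\kappa$, then $(M\theta\star X_0,t_\infty)$ succeeds for every $\theta$ that maps all variables to proxies.
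\end{lemma}
\begin{proof}
By induction on the derivation. We may assume that $\theta$ maps the variables of $g$ to $X_0$, so that $t_\infty$ extends the restriction of $g\theta$ to $L$. By Lemma \ref{lem:red}, the reduction of $(M,g)$ can be replayed from $(M\theta\star X_0,t_\infty)$. It leads to a store that agrees with $t_\infty$ outside $L$.

In case $(\mathit{ret})$ the term reached is $X_0(V\theta)$, and by \eqref{eq:proxy} we then reach $([X_0],t_\infty)$. In case $(\mathit{call})$ the term reached is $(E\theta)\{X_j(V\theta)\}\star X_0$ for some $j$, and we then reach $((E\theta)\{[X_0]\}\star X_0,t_\infty)$. This succeeds by the induction hypothesis for the last premise, with the substitution $\theta[z\mapsto X_0]$.
\end{proof}

\begin{definition}
For a world $w$, write $M\apart wN$ if there is a test store $t$ with $w\cap L\subseteq\dom t$ such that $(\widehat M\star X_0,t)$ succeeds and $(\widehat N\star X_0,t)$ does not converge.
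\end{definition}

\begin{proposition}[Separation]\label{prop:sep}
Let the locations of $M$ and $N$ be in $L$, and let the values of $g$ be variables. If $\Gamma\Vdash(M,g):\kappa$ and $\Gamma\nVdash(N,g):\kappa$, then $M\apart{|g|}N$.
\end{proposition}

Here $\Gamma$, $\kappa$ and $\dom g$ may involve any locations, including $k$.

\begin{proof}
Say that a configuration has \emph{outcome} $(0,\square,V,s)$ if it reduces to $([V],s)$, and outcome $(i,E,V,s)$ if it reduces to $(E\{x_iV\},s)$. Put $E^+=\square$ in the first case and $E^+=\widehat E\star X_0$ in the second. For a handler $H$, let $s^H$ send $k$ to $H$ and each $\ell\in L\cap\dom s$ to $\widehat{s(\ell)}$.

Let $(i,E,V,s)$ be the outcome of $(M,g)$. By Lemma \ref{lem:red}, parts (1) and (4), $s$ agrees with $g$ outside $L$, and for every $H$
\begin{equation}\label{eq:run}
(\widehat M\star X_0,g^H)\red(E^+\{X_i\widehat V\},s^H).
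\end{equation}
The same holds for $N$ and its outcome, if it has one. If it has none, then $(\widehat N\star X_0,g^H)$ diverges or blocks. Moreover,
\begin{equation}\label{eq:exit}
(E^+\{[X_0]\},t_\infty)\text{ succeeds.}
\end{equation}
This is trivial if $i=0$. Otherwise it is Lemma \ref{lem:exit} for the last premise of $(\mathit{call})$, with $z$ mapped to $X_0$ and every other $x_j$ to $X_j$.

By induction on the height of the derivation, we find $H$ such that $g^H$ witnesses $M\apart{|g|}N$.

\medskip\noindent
\emph{Case 1: $(N,g)$ has no outcome $(i,F,W,s')$ with the same $i$ and with $\dom s\subseteq\dom{s'}$.} Take
\[ H\equiv\lambda n.[\lambda y.\,(T_i\,n\,;\,\Read{L\cap\dom s}{\Load{t_\infty}{[X_0]}})]. \]
The run of $M$ passes the test $T_i$ and all the reads, so it succeeds by \eqref{eq:proxy}--\eqref{eq:exit}. If $(N,g)$ has no outcome, we are done. If its outcome has another index, then $T_i$ diverges. Otherwise some location of $\dom s$ is missing from $\dom{s'}$. This location lies in $L$, because $s$ and $s'$ agree outside $L$, so the run of $N$ blocks.

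\medskip\noindent
\emph{Case 2: $(N,g)$ has such an outcome.} Let $w=|s'|$, so that $|s|\subseteq w$. Unfold the abbreviations in the last rule of the derivation for $M$. Its premises are judgments on configurations, built from generic instances over $|s|$. By Lemma \ref{lem:mono} they remain derivable, with no greater height, for generic instances over $w$. We choose these fresh for both $M$ and $N$.

If all these judgments also held with $W,s',F$ in place of $V,s,E$, the same rule would derive $\Gamma\Vdash(N,g):\kappa$. Indeed the side condition on domains is inherited from $\dom s\subseteq\dom{s'}$. So for some generic instance $(\Delta,z,g')$ over $w$ and some $\kappa_1$ we have
\[ \Gamma,\Delta\Vdash(M',g'):\kappa_1\quad\text{with smaller height,}\qquad\Gamma,\Delta\nVdash(N',g'):\kappa_1, \]
where $(M',N')$ is one of
\[ \text{(a) }(Vz,\ Wz),\qquad\text{(b) }(s(\ell)z,\ s'(\ell)z),\qquad\text{(c) }(E\{[z]\},\ F\{[z]\})\text{ with }i>0. \]
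In (b) we have $\ell\in L$, since otherwise $M'$ and $N'$ would be equal. The locations of $M'$ and $N'$ are in $L$, and $w\subseteq|g'|$. By induction, some test store $t$ witnesses $M'\apart wN'$. Since $w\cap L\subseteq\dom t$, equation \eqref{eq:load} applies to both $r=s^H$ and $r=(s')^H$. Take, respectively,
\[\begin{array}{ll}
\text{(a)}& H\equiv\lambda n.[\lambda y.\,\Load{t}{y\widehat z\star X_0}]\\
\text{(b)}& H\equiv\lambda n.[\lambda\_.\,\Get{\ell}{\lambda y.\,\Load{t}{y\widehat z\star X_0}}]\\
\text{(c)}& H\equiv\lambda n.[\lambda\_.\,\Load{t}{[\widehat z\,]}]
\end{array}\]
In (a) and (b) the two runs reach $(E^+\{\widehat{M'}\star X_0\},t)$ and $(F^+\{\widehat{N'}\star X_0\},t)$. By the choice of $t$, the second does not converge. The first reduces to $(E^+\{[X_0]\},t_\infty)$, which succeeds by \eqref{eq:exit}. In (c) the runs reach exactly $(\widehat{M'}\star X_0,t)$ and $(\widehat{N'}\star X_0,t)$, and we are done.
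\end{proof}

\begin{theorem}[Full abstraction]\label{thm:main}
In each of $\lamImp$ and $\lamFree$, for all terms $Q,Q'$ of the same sort,
\[ Q\obs Q'\iff\forall\,\Gamma,\varphi.\ \ \Gamma\der Q:\varphi\ \Rightarrow\ \Gamma\der Q':\varphi . \]
The equivalence also holds for finite $\Loc$, provided that some location occurs in neither $Q$ nor $Q'$.
\end{theorem}
\begin{proof}
Assume the right-hand side and $C\{Q\}\Downarrow$. By Corollary \ref{cor:adequacy}, $\der C\{Q\}:\oS\to\oD\times\oS$. In this derivation, replace each maximal subderivation for the occurrence of $Q$ in the hole by a derivation of the same typing for $Q'$. This gives the same type to $C\{Q'\}$, which therefore converges.

Conversely, suppose that $Q$ has a typing that $Q'$ lacks. Let $L$ be the set of locations of $Q$ and $Q'$, and choose $k\notin L$. We may assume that the type is a single arrow with proper target. Put $(M,N)=(Q,Q')$ for computations, and $(M,N)=(Qz,Q'z)$ with $z$ fresh for values. By Lemma \ref{lem:generic} over the world $\emptyset$ and Theorem \ref{thm:approx}, the hypotheses of Proposition \ref{prop:sep} hold. Let $t$ be the test store it provides, and let $x_1,\dots,x_m$ include the free variables of $M$ and $N$. Define
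\begin{equation}\label{eq:context}
C_0\equiv(\lambda x_1.\cdots(\lambda x_m.\square)X_m\cdots)X_1\star X_0,\qquad C\equiv\Load{t}{C_0}.
\end{equation}
Then $(C\{M\},\emptyset)\red(\widehat M\star X_0,t)$, and likewise for $N$. So $C\{M\}$ converges and $C\{N\}$ does not, whence $Q\not\obs Q'$.
\end{proof}

The proof shows that contexts of the form \eqref{eq:context}, with a single extra location, suffice to distinguish computations. It also identifies the preorder induced by the original system.

\begin{corollary}\label{cor:original}
For terms of $\lamImp$, inclusion of typings in the system of \cite{dLT25} coincides with the observational preorder for contexts of $\lamFree$. That system is not fully abstract for $\lamImp$, even for equivalence of closed terms.
\end{corollary}
\begin{proof}
The first claim is Theorem \ref{thm:main} with Remark \ref{rem:original}. For the second, take $A$ and $B$ from Example \ref{ex:AB}. A context of $\lamFree$ separates them, so they have different types in \cite{dLT25}.

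In $\lamImp$, from any store they return $I$ and $G$ with the same final store, which defines $\ell$. Hence the generic stores $g$ used to test $I$ and $G$ all define $\ell$, and $(Iz,g)$ and $(Gz,g)$ both reduce to $([z],g)$. By Lemma \ref{lem:generic} and Theorem \ref{thm:approx}, $A$ and $B$ have the same typings, so they are observationally equivalent.
\end{proof}

\myparagraph{Initialized stores}
The conference version \cite{dLT21a} of \cite{dLT25} extends $\le_0$ by $\oS\le\tup{\ell:\oD}$ for all $\ell$. Write $\der_t$ for the resulting system on $\lamImp$. As explained in \cite{dLT25}, it is not adequate when reads can block. It describes instead total stores, as in the model $D\cong[D\to[S\to(D\times S)_\bot]]$ with $S=D^{\Loc}$ of \cite{dLT21b}. We show that it too is fully abstract for the appropriate observations.

Write $M\obs_tN$ if $(C\{M\},s)\Downarrow$ implies $(C\{N\},s)\Downarrow$ whenever both configurations are closed and $\dom s$ contains every location occurring in $C$, $M$, $N$ and the values of $s$.

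\begin{corollary}\label{cor:total}
$M\obs_tN$ iff every typing of $M$ in $\der_t$ is a typing of $N$ in $\der_t$.
\end{corollary}
\begin{proof}
We work in $\lamImp$. For proper $\kappa$, we claim that $\Gamma\der_tP:\sigma\to\kappa$ iff $\Gamma\der P:\sigma\wedge\tup w\to\kappa$ for some world $w$, and hence for all larger ones.

In the subtyping of $\der_t$ the type $\tup w$ is equivalent to $\oS$, so (P1)--(P4) hold as in Remark \ref{rem:original}. This gives the if part. Conversely, let $w$ contain the finitely many $\ell$ for which the derivation uses $\oS\le\tup{\ell:\oD}$. These axioms are true of all stores with $w\subseteq|s|$. The proof of Lemma \ref{lem:sound} only passes from a world to larger ones, so it yields $\Gamma\models_wP:\sigma\to\kappa$. Apply this to a generic instance of $\oD\times\sigma$ over $w$, and use Lemmas \ref{lem:reflect}, \ref{lem:complete} and \ref{lem:generic}(1).

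Suppose that $N$ lacks a typing that $M$ has in $\der_t$, and let $L$ be the set of their locations. By the claim and Proposition \ref{prop:sep}, $M\apart wN$ for some $w\supseteq L$. The witnessing store has domain $L\cup\{k\}$. Together with $C_0$ from \eqref{eq:context}, it refutes $M\obs_tN$.

Conversely, assume inclusion of typings, and let $(C\{M\},s)\Downarrow$ with $C,s$ as in the definition of $\obs_t$. Let $C'$ write the contents of $s$ and continue as $C$. Then $C'\{M\}$ has type $\oS\to\oD\times\oS$ in $\der_t$, hence so does $C'\{N\}$. By the claim and Corollary \ref{cor:adequacy}, $C'\{N\}$ converges from some closed store. So $C\{N\}$ converges from an extension of $s$, and therefore from $s$ by Lemma \ref{lem:red}(4).
\end{proof}

\section{Optimality}\label{sec:optimal}

\myparagraph{The new typings are forced}
For $\lamImp$, let $\der^*$ be the least relation closed under the rules of \cite{dLT25}, with subtyping $\le_0$, and under the rule
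\[ \text{if }\ \Gamma\der^*Q:\varphi\ \text{ and }\ Q\obs Q',\ \text{ then }\ \Gamma\der^*Q':\varphi . \]
Every fully abstract extension of the original system contains $\der^*$. So the next theorem says that ours is the least one.

\begin{theorem}\label{thm:least}
$\Gamma\der^*Q:\varphi\iff\Gamma\der Q:\varphi$.
\end{theorem}
\begin{proof}
The only-if part follows from Theorem \ref{thm:main}. For the converse we use that $\obs$ is a precongruence satisfying, for $y$ fresh and $u\subseteq w$,
\begin{gather}
(\lambda x.M)V\obs M[V/x],\qquad \lambda y.Vy\obs V,\qquad M\star I\obs M,\label{eq:laws}\\
\Get{\ell}{\lambda y.\Put{\ell}{y}{[I]}}\obs[I],\qquad \Read{w}{[\lambda y.\Put{u}{\bot}{Vy}]}\obs[V].\label{eq:laws2}
\end{gather}
These laws are checked by Theorems \ref{thm:approx} and \ref{thm:main} with Lemma \ref{lem:generic}. The third follows by induction on $\Vdash$. In the first, second and fourth, the configuration tested on the left blocks or reduces to the one tested on the right. In the last, if the reads do not block, the returned value is tested on stores $g$ with $w\subseteq\dom g$. Such a test reduces to $(Vz,g')$, where $g'$ is $g$ with $\bot$ written at $u$. Since $\bot$ has only types equivalent to $\oD$, every type of $g'$ is a type of $g$.

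For value and computation types, let $\varphi\le^*\psi$ mean that $\Gamma\der^*Q:\varphi$ always implies $\Gamma\der^*Q:\psi$. Let $\kappa\le^*\kappa'$ mean that $\sigma\to\kappa\le^*\sigma\to\kappa'$ for all $\sigma$. Let $\sigma\le^*\sigma'$ mean that $\der^*[I]:\sigma\to\oD\times\sigma'$. It suffices to show that $\le^*$ is closed under the clauses of Definition \ref{def:sub}.

These relations contain $\le_0$ and have $\wedge$ as a meet, by $(\wedge)$ and distributivity. They are transitive; for store types use $[I];[I]\obs[I]$. In each row of the following table, assume the premises of the rule for $\le^*$, and that $V$ or $M$ has the given type. The term shown then has the required type, and lies below $V$, $M$ or $[I]$.
\[\begin{array}{l@{\qquad}l}
\text{rule for }\delta\to\tau\text{, and (P4)} & \lambda y.Vy\\
\text{rule for }\sigma\to\kappa & [I];M\\
\text{rule for }\delta\times\sigma & M\star\lambda y.([I];[y])\\
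\text{rule for }\tup{\ell:\delta} & \Get{\ell}{\lambda y.\Put{\ell}{y}{[I]}}
\end{array}\]

For (P1)--(P3) we first show that
\begin{equation}\label{eq:discharge}
\Gamma\der^*V:\delta^w\quad\Rightarrow\quad\Gamma\der^*[V]:\tup w\to\delta\times\tup w .
\end{equation}
Let $\alpha=\delta_1\to\sigma_1\to\kappa_1$ be in $\Arr\delta$, and let $u=w\setminus\dom{\sigma_1}$. By $(\mathit{set})$, the value $\lambda y.\Put{u}{\bot}{Vy}$ has type $\alpha$. By $(\mathit{unit})$, $(\mathit{get})$ and \eqref{eq:laws2}, $[V]$ has type $\tup w\to\alpha\times\tup w$. Intersecting these types with $\tup w\to\oD\times\tup w$ gives \eqref{eq:discharge}.

Consequently $I$ has type $\delta^w\to\tup w\to\delta\times\tup w$, and (P3) follows from $M\star I\obs M$. Next, the term $\Get{\ell}{\lambda y.([y]\star\lambda y'.\Put{\ell}{y'}{[I]})}$ lies below $[I]$. By \eqref{eq:discharge} it has type $\tup{\ell:\delta^w}\wedge\tup w\to\oD\times\tup{\ell:\delta}$, which gives (P2).

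For (P1), let $M$ have type $\sigma\to\delta\times\sigma'$, and put $\alpha=\oD\to\oS\to\oD\times\tup w$. Since $I$ has type $\alpha^w$, by \eqref{eq:discharge} and $(\mathit{unit})$ the term $[I]$ has type $\sigma\wedge\tup w\to\alpha\times\sigma$. Hence $[I]\star\lambda f.(M\star f)$ has type $\sigma\wedge\tup w\to\oD\times\tup w$. By \eqref{eq:laws} so does $M$, and we intersect with its given type.
\end{proof}

\myparagraph{A spare location is necessary}
If the compared terms can reset the whole store, a context cannot remember earlier calls. A variant of Plotkin's parallel-or example \cite{Plotkin77} then applies.

\begin{theorem}\label{thm:finite}
Let $\Loc$ be finite. In each of $\lamImp$ and $\lamFree$ there are $M\obs N$ such that $M$ has a typing that $N$ lacks.
\end{theorem}
\begin{proof}
Let $R(P)\equiv\Put{\Loc}{I}{P}$, and let $r$ be the store sending every location to $I$. Define
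\begin{gather*}
K(V,W)\equiv R(fV\star\lambda h.\,hW),\\
M\equiv K(I,\bot);\,K(\bot,I);\,R([I]),\qquad N\equiv K(\bot,\bot);\,R([I]).
\end{gather*}
With $o$ and $\iota$ as in Example \ref{ex:AB}, let $\Gamma$ give $f$ the type
\[ (\iota\to\oS\to(\oD\to o)\times\oS)\ \wedge\ (\oD\to\oS\to(\iota\to o)\times\oS). \]
Then $\Gamma\der M:o$, using one conjunct for each call of $f$. On the other hand, $\Vdash$ never gives $\bot$ the type $\iota$. So the call $f\bot$ in $N$ can use only the second conjunct, and no rule applies to the next call $z\bot$, where $z:\iota\to o$. By Theorem \ref{thm:approx}, $\Gamma\nvdash N:o$.

To prove $M\obs N$, we first show that for closed $U$ and $s$:
\begin{equation}\label{eq:kleene}
(M[U/f],s)\Downarrow\quad\Rightarrow\quad(N[U/f],s)\red([I],r).
\end{equation}
Consider $(Ua\star\lambda h.\,hb,\,r)$, where $a,b$ are variables. It converges both under $[I/a,\bot/b]$ and under $[\bot/a,I/b]$. Hence it cannot diverge, block, call $b$ or call $a$. So it returns, and it converges under $[\bot/a,\bot/b]$ too.

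Let $\mathcal R$ be the least relation on terms that relates each variable to itself, is closed under all term constructors, and relates $M[U/f]$ to $N[U'/f]$ whenever $U\mathrel{\mathcal R}U'$. It is reflexive and closed under substitution of related values, and $C\{M\}\mathrel{\mathcal R}C\{N\}$ for all $C$. Extend it pointwise to stores with equal domains and to configurations. We show by induction on $n$ that if $c\mathrel{\mathcal R}c'$ are closed and $c$ returns in $n$ steps, then $c'$ reduces to a related return.

Suppose first that the terms are related by a constructor clause. For $[V]$ there is nothing to prove. For a store operation, both sides make one step to related configurations. For $P\star\lambda x.P_1$, apply the induction hypothesis to the run of $P$, and then to the run of $P_1$ with the returned value substituted. Both runs have fewer than $n$ steps.

Otherwise $c=(M[U/f],s)$ and $c'=(N[U'/f],s')$. Now $c$ is related to $(M[U'/f],s')$ by a constructor clause, so the latter converges by the case just treated. By \eqref{eq:kleene}, $c'$ reduces to $([I],r)$, which is also the return of $c$.
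\end{proof}

Thus each of the two systems is fully abstract on all terms if and only if $\Loc$ is infinite.

\section{Discussion and Related Work}\label{sec:related}

The calculus $\lamImp$, the types and the typing rules come from \cite{dLT25}, and their derivation from a domain equation from \cite{dLT21b}. Definition \ref{def:models} extends the saturated sets of \cite{dLT25} to open terms and to worlds. The extension to open terms is essential, because the type of a variable need not be realized by any closed value, as the proof of Theorem \ref{thm:finite} illustrates.

The quantitative system of \cite{AKR23}, the monadic systems of \cite{GTV24} and the system for handlers of \cite{CDS26} extend adequacy in directions independent of ours. In the pure $\lambda$-calculus, \cite{LMMV26} characterizes the preorder of a relational model by refining the notion of observation. Here the observation is plain convergence.

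The closest results are the completeness theorems for normal form bisimilarity. St{\o}vring and Lassen \cite{SL07} prove one for state combined with control. Biernacki, Lenglet and Polesiuk \cite{BLP19} prove one without control, for global as well as local store; Corollary \ref{cor:total} is nearest to their global setting. We owe to that line of work the analysis of open configurations into returns and calls, and the use of fresh variables as generic arguments and store contents. Driving a test by private state is likewise familiar from there, and from definability proofs for games and traces \cite{AHM98,Laird07}.

Those characterizations follow the successive interactions between a term and its context. The types used here describe only input and output, and intersection is idempotent, so they record neither the order nor the number of calls directly. The new points are that such types nevertheless determine the observational preorder, and that the effect of uninitialized locations is axiomatized exactly by (P1)--(P4).

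Indexing an interpretation by growing sets of locations is standard in the semantics of allocation \cite{Levy02}. The reading of (P2) and (P3), in which a stable property of the store is established once and used later, resembles the witness and recall operations of \cite{Ahman18}.

Our results are confined to global store, and we make no claim about dynamic allocation. Also, Theorem \ref{thm:finite} concerns the two systems studied here. It leaves open whether some other subtyping is fully abstract when $\Loc$ is finite.

\section{Conclusion}

Intersection types characterize the observational preorder of the imperative computational $\lambda$-calculus, and not only its convergent terms. The store makes parallel operators unnecessary, since one spare location lets a sequential context test any typing. What has to be added to the system of de'Liguoro and Treglia is the persistence of initialization, and the addition given here is the least possible.

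\end{document}
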